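# The correspondence theorem of quantum harmonic analysis in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Fulsche asked for a version of Werner's correspondence theorem on an infinite-dimensional phase space. We determine exactly when it holds. For a locally convex topology on phase space no finer than the norm topology, the Berezin transform gives a bijection between invariant spaces of uniformly continuous operators and functions if and only if every continuous seminorm is measurable in the sense of Gross. The bijection then preserves products, algebras and ideals. We also show that Xia's density theorem fails in infinitely many variables: for an explicit symbol $u$ with three values, $T_u^*T_u$ has distance $1/2$ from the set of Toeplitz operators.

## 1. Introduction

### Setting

Let $H=\ell^2(\mathbb N)$, with norm $|\cdot|$ and standard basis $(e_j)$. Let $Z=(Z_j)$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|\zeta|^2}$, and let $\mu$ be their joint law. The Fock space $\mathcal F\subset L^2(\mu)$ is the closure of the holomorphic polynomials, and $P$ is the projection onto it.

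For $z\in H$, $h\in L^\infty(\mu)$ and $A\in\mathcal L(\mathcal F)$ put
$$K_z=e^{\langle Z,z\rangle},\qquad k_z=e^{-|z|^2/2}K_z,\qquad W_zF=k_z\,F(\cdot-z),$$
$$T_hF=P(hF),\qquad \widetilde A(z)=\langle Ak_z,k_z\rangle,\qquad \alpha_zA=W_zAW_z^*,\qquad \alpha_zh=h(\cdot-z).$$
Up to a rescaling of coordinates, this is the setting of [BF, §5], where $H$ is called $\mathcal H_{1/2}$.

We use the following standard facts (see [JR, BF]).

- The $W_z$ are unitary on $L^2(\mu)$, commute with $P$, and are strongly continuous and irreducible on $\mathcal F$.
- The Berezin transform $A\mapsto\widetilde A$ is injective.
- The maps $h\mapsto T_h$ and $A\mapsto\widetilde A$ are contractions commuting with the shifts $\alpha_z$.
- One has $\langle K_\xi,K_z\rangle=e^{\langle z,\xi\rangle}$ and

$$\widetilde{T_h}(z)=\mathbb E\,h(z+Z),\qquad \alpha_zW_\xi=e^{-2i\operatorname{Im}\langle z,\xi\rangle}W_\xi,\qquad W_\xi=e^{|\xi|^2/2}\,T_{\exp(2i\operatorname{Im}\langle Z,\xi\rangle)}.\tag{1}$$

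Throughout, $\tau$ is a locally convex topology on the real vector space $H$, no finer than the norm topology. Define two C\*-algebras:
$$\mathcal B_\tau=\{f:H\to\mathbb C\text{ bounded}:\ \|\alpha_zf-f\|_\infty\to0\text{ as }z\to0\text{ in }\tau\},$$
$$\mathcal C_\tau=\{A\in\mathcal L(\mathcal F):\ \|\alpha_zA-A\|\to0\text{ as }z\to0\text{ in }\tau\}.$$
An *invariant subspace* is a norm-closed linear subspace preserved by all $\alpha_z$.

For finite $I\subset\mathbb N$ write $Z_I=\sum_{j\in I}Z_je_j$. A norm-continuous real seminorm $q$ on $H$ is *measurable* if
$$\lim_{n\to\infty}\ \sup_{m>n}\ \mathbb E\,q(Z_{(n,m]})=0.\tag{2}$$
This is a standard equivalent form of Gross's definition [G]. For a norm $q$, it says that the completion of $(H,q)$ is an abstract Wiener space. For example, $(\sum t_j|z_j|^2)^{1/2}$ is measurable exactly when $\sum t_j<\infty$. The measurable seminorms generate the *Gross topology*.

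### What was known

On $\mathbb C^n$ there are two basic theorems.

- Werner [W] proved that invariant spaces of bounded uniformly continuous functions correspond bijectively to invariant spaces of operators with norm-continuous shifts. Fulsche [F1] formulated this for Toeplitz operators.
- Xia [X] proved that Toeplitz operators with bounded symbols are norm dense in the C\*-algebra they generate. By [F1], this algebra consists of all operators with norm-continuous shifts.

The behaviour of algebras under the finite-dimensional correspondence is studied in [F1, F2, WZ]. Algebras and ideals are also the subject of the preprint [P], whose text I could not consult. I claim no novelty for the finite-dimensional version of Theorem 2(ii) below.

In infinite dimensions, Toeplitz operators were studied by Janas and Rudol [JR], and Weyl and anti-Wick calculi on Wiener spaces by Amour, Jager and Nourrigat [AJN]. Van Nuland [N] obtained the resolvent algebra by quantizing its commutative counterpart. Dammeier and Werner [DW] treated the finite-dimensional resolvent algebra by correspondence theory.

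Bauer and Fulsche [BF] represented the infinite-dimensional resolvent algebra inside a Toeplitz algebra. They posed the construction of an infinite-dimensional correspondence theory as the key open problem. To my knowledge it has remained open.

### Results

**Theorem 1.** *The following are equivalent.*

*(a) Every $\tau$-continuous seminorm is measurable.*

*(b) The map $\mathcal D_1\mapsto\mathcal D_0:=\overline{\{\widetilde A:A\in\mathcal D_1\}}$ is a bijection from the invariant subspaces of $\mathcal C_\tau$ onto those of $\mathcal B_\tau$.*

*(c) Every $f\in\mathcal B_\tau$ is a uniform limit of Berezin transforms of bounded operators.*

*These conditions imply the next one, and are equivalent to it if $z\mapsto\bar z$ is $\tau$-continuous.*

*(d) Every $A\in\mathcal C_\tau$ is a norm limit of operators $T_h$ with $h\in L^\infty(\mu)$.*

Thus the Gross topology is the finest topology $\tau$ for which Werner's theorem holds. I do not know whether the conjugation hypothesis is needed for (d)⇒(a).

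Under (a), each $f\in\mathcal B_\tau$ has a canonical extension to $L^\infty(\mu)$, constructed in §2, so $T_f$ is defined. We say that $\mathcal D_0$ and $\mathcal D_1$ in (b) *correspond*.

**Theorem 2.** *Assume (a). Let $\mathcal D_0,\mathcal D_1$ and $\mathcal E_0,\mathcal E_1$ be corresponding pairs.*

*(i) We have $\mathcal D_1=\overline{\{T_f:f\in\mathcal D_0\}}$. For $A\in\mathcal C_\tau$ and $f\in\mathcal B_\tau$,*
$$A\in\mathcal D_1\iff\widetilde A\in\mathcal D_0,\qquad f\in\mathcal D_0\iff T_f\in\mathcal D_1.$$

*(ii) The spaces $\overline{\operatorname{span}}\,\mathcal D_0\mathcal E_0$ and $\overline{\operatorname{span}}\,\mathcal D_1\mathcal E_1$ correspond. Hence the bijection and its inverse preserve subalgebras, C\*-subalgebras, and invariant ideals in them.*

Now let $\mathcal T$ be the full Toeplitz algebra, generated by all $T_h$ with $h\in L^\infty(\mu)$. Put $\omega=e^{2\pi i/3}$. Define $s:\mathbb C\to\mathbb C$ almost everywhere by $s=\omega^j$ on the sector
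$$\Sigma_j=\omega^j\{\zeta:|\arg\zeta|<\pi/3\},\qquad j=0,1,2.$$

**Theorem 3.** *The product $u=\prod_{k\ge1}s(Z_k+k)$ converges almost surely, and*
$$\inf_{h\in L^\infty(\mu)}\|T_u^*T_u-T_h\|=\tfrac12 .$$
*Moreover, $\mathcal T$ contains no nonzero compact operator, and*
$$\overline{\{T_h:h\in L^\infty(\mu)\}}\ \subsetneq\ \mathcal T\ \subsetneq\ \mathcal C_{\rm norm}.$$

On $\mathbb C^n$ these three spaces coincide.

The main difficulty in Theorem 1 is the necessity of (a) for arbitrary seminorms. For the norm topology alone, the failure of (c) also follows from the smooth non-approximation theorem of Nemirovskii and Semenov [NS]. Our proof combines Talagrand's majorizing measure theorem with random subsampling. The subsampling idea comes from Wyner's wiretap and soft covering arguments [Wy].

## 2. The correspondence

In this section we assume (a).

### A Tauberian lemma

Let $H$ act by linear isometries $\alpha_z$ on a Banach space, with $\tau$-continuous orbits. Write $[x]$ for the invariant subspace generated by $x$.

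Given $x$ and $\epsilon>0$, there is a $\tau$-continuous seminorm $q$ such that $\|\alpha_zx-x\|\le\epsilon$ whenever $q(z)\le1$. Then $\|\alpha_zx-x\|\le\epsilon+2\|x\|q(z)$ for all $z$. By (2),
$$\lim_{n\to\infty}\sup_{m>n}\mathbb E\|\alpha_{Z_{(n,m]}}x-x\|=0.\tag{3}$$

The averages $\Gamma_Ix=\mathbb E\,\alpha_{Z_I}x$ are commuting contractions, and $\Gamma_{I\cup J}=\Gamma_I\Gamma_J$ for disjoint $I,J$. By (3), the limits $\Gamma_{>n}x=\lim_m\Gamma_{(n,m]}x$ exist, and $\Gamma_{>n}x\to x$. Put $\Gamma=\Gamma_{>0}$.

**Lemma 4.** $[\Gamma x]=[x]$.

*Proof.* Clearly $\Gamma x\in[x]$. Fix $n$ and let $y=\Gamma_{>n}x$. The set
$$\Big\{g\in L^1(\mathbb C^n):\int g(v)\,\alpha_vy\,dv\in[\Gamma x]\Big\}$$
is a closed translation-invariant subspace. It contains the Gaussian density, since $\Gamma_{(0,n]}y=\Gamma x$. The Fourier transform of that density has no zeros, so by Wiener's theorem the subspace is all of $L^1(\mathbb C^n)$. An approximate identity gives $y\in[\Gamma x]$. Now let $n\to\infty$. ∎

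### Proof of (a)⇒(b),(d) and of Theorem 2(i)

Let $f\in\mathcal B_\tau$. By (3) and the boundedness of $f$,
$$f(z+Z_{(0,n]})\ \text{ converges in }L^2(\mu),\text{ uniformly in }z\in H.\tag{4}$$
Call the limit for $z=0$ $f^\flat$. This is Gross's stochastic extension, also used for quantization in [AJN]. It satisfies $\|f^\flat\|_\infty\le\|f\|_\infty$.

The limit in (4) for general $z$ is $f^\flat(z+Z)$. Indeed, shifts by $H$ preserve convergence in measure by the Cameron–Martin theorem, and the truncations of $z$ converge to $z$. So $T_f:=T_{f^\flat}$ defines a contraction $\mathcal B_\tau\to\mathcal C_\tau$ commuting with shifts. The Berezin transform is such a contraction in the opposite direction.

We have
$$\widetilde{T_f}=\Gamma f,\qquad T_{\widetilde A}=\Gamma A\qquad(f\in\mathcal B_\tau,\ A\in\mathcal C_\tau).\tag{5}$$
The first identity follows from (1) and (4). The second holds because both sides have Berezin transform $\Gamma\widetilde A$.

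By Lemma 4, every invariant subspace $\mathcal D$ satisfies $\overline{\Gamma\mathcal D}=\mathcal D$. Hence (5) shows that the map in (b) is bijective, with inverse $\mathcal D_0\mapsto\overline{\{T_f:f\in\mathcal D_0\}}$. In particular (d) holds.

If $\widetilde A\in\mathcal D_0$, then $\Gamma A\in\mathcal D_1$, so $A\in\mathcal D_1$ by Lemma 4. In the same way, $T_f\in\mathcal D_1$ implies $f\in\mathcal D_0$. ∎

### Proof of Theorem 2(ii)

For $I\subset\mathbb N$, let $\Pi_I$ be the projection of $\mathcal F$ onto the functions that depend only on the variables in $I$. Define
$$(A\#_IB)(z)=\langle(\alpha_{-z}A)\,\Pi_I\,(\alpha_{-z}B)1,1\rangle .$$
Then $A\#_\emptyset B=\widetilde A\,\widetilde B$ and $A\#_{\mathbb N}B=\widetilde{AB}$. Let $\mathcal V_I$ be the uniformly closed span of the functions $A\#_IB$ with $A\in\mathcal D_1$ and $B\in\mathcal E_1$. We must prove $\mathcal V_\emptyset=\mathcal V_{\mathbb N}$.

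*Step 1: $\mathcal V_I=\mathcal V_J$ if $I$ and $J$ differ by one index $j$.* Since
$$(W_\xi\#_IW_\eta)(0)=\exp\Big(-\tfrac12|\xi|^2-\tfrac12|\eta|^2-\sum_{l\in I}\xi_l\bar\eta_l\Big),$$
(1) gives $W_\xi\#_IW_\eta=e^{\pm\xi_j\bar\eta_j}\,W_\xi\#_JW_\eta$, with a sign depending only on $I$ and $J$.

Use the Fourier transform $\hat g(\zeta)=\int_{\mathbb C}g(v)e^{-2i\operatorname{Im}(v\bar\zeta)}dv$. Let $\hat g\in C_c^\infty(\mathbb C)$, and define a Schwartz function $G$ on $\mathbb C^2$ by
$$\hat G(\zeta,\zeta')=\hat g(\zeta)\hat g(\zeta')e^{\pm\zeta\bar\zeta'}.$$
With $g*A=\int g(v)\,\alpha_{ve_j}A\,dv$, we claim that
$$(g*A)\#_I(g*B)=\iint G(v,v')\,(\alpha_{ve_j}A)\#_J(\alpha_{v'e_j}B)\,dv\,dv'.\tag{6}$$
For Weyl operators this follows from (1). At each point $z$, both sides are separately weak\* continuous in $A$ and $B$, being integrals of rank-one functionals. The Weyl operators span a weak\* dense subspace by irreducibility. So (6) holds for all bounded $A,B$.

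For $A\in\mathcal D_1$ and $B\in\mathcal E_1$, the right side of (6) is a Bochner integral in $\mathcal V_J$. Letting $g$ run through an approximate identity gives $\mathcal V_I\subset\mathcal V_J$. The reverse inclusion follows by symmetry.

*Step 2: for $B\in\mathcal C_\tau$, the set $\{(\alpha_{-z}B)1:z\in H\}$ is relatively compact.* By part (i) we may take $B=T_f$ with $f\in\mathcal B_\tau$. Then $(\alpha_{-z}B)1=P[f^\flat(z+Z)]$. For fixed $n$, the functions $f(z+\cdot)|_{\mathbb C^n}$ are uniformly bounded and equicontinuous. They are therefore relatively compact in Gaussian $L^2$, by Arzelà–Ascoli and dominated convergence. Now apply (4).

*Step 3.* By Step 2, strong convergence $\Pi_{I_n}\to\Pi_I$ implies uniform convergence $A\#_{I_n}B\to A\#_IB$. Taking $I_n=(0,n]$ and using Step 1 gives $\mathcal V_{\mathbb N}\subset\mathcal V_\emptyset$. Taking $I_n=(n,\infty)$ gives $\mathcal V_\emptyset\subset\mathcal V_{\mathbb N}$.

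The assertions about algebras and ideals follow, because the correspondence preserves inclusions and takes adjoints to complex conjugates. ∎

### The resolvent algebra

For $t\in H$ write $t(z)=\operatorname{Re}\langle z,t\rangle$. Define the field operator $Q(t)$ by $e^{iaQ(t)}=W_{-iat/2}$ for $a\in\mathbb R$. By (1),
$$\alpha_zQ(t)=Q(t)-t(z).\tag{7}$$
The resolvent algebra $\mathcal R$ is generated by the operators $\psi(Q(t))$ with $\psi\in C_0(\mathbb R)$ and $t\in H$. Its classical counterpart $\mathcal R_{cl}$ is generated by the functions $\psi\circ t$.

**Corollary 5.** *For the Gross topology $\tau$, the algebras $\mathcal R_{cl}$ and $\mathcal R$ correspond. In particular, $A\in\mathcal R$ if and only if $A\in\mathcal C_\tau$ and $\widetilde A\in\mathcal R_{cl}$.*

*Proof.* Fix $t$. By (7), $\{\psi(Q(t)):\psi\in C_0(\mathbb R)\}$ is an invariant subspace of $\mathcal C_\tau$. The Berezin transform of $\psi(Q(t))$ is $(\psi*\nu)\circ t$, where $\nu$ is the centred Gaussian law of variance $|t|^2/4$. Such convolutions are dense in $C_0(\mathbb R)$. So the corresponding space is $\{\psi\circ t:\psi\in C_0(\mathbb R)\}$. By Theorem 2(ii), the smallest invariant C\*-algebras containing these two families of spaces correspond. ∎

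The resulting equality $\mathcal R=\overline{\{T_f:f\in\mathcal R_{cl}\}}$ is essentially due to van Nuland [N]. The corollary adds the uniqueness of the symbol space and the membership test.

## 3. Separated distributions that no operator can distinguish

Let $\gamma$ be the law of a vector $X\in\mathbb R^d$ with independent $N(0,\frac12)$ coordinates. For a finite nonempty $\Lambda\subset\mathbb R^d$ put
$$p_\Lambda(x)=\max_{t\in\Lambda}t\cdot x,\qquad w(\Lambda)=\mathbb E\,p_\Lambda(X).$$
We use three classical results.

**Gaussian Poincaré inequality.** $\operatorname{Var}p_\Lambda(X)\le\frac12\max_{t\in\Lambda}|t|^2$.

**Majorizing measure theorem [T].** Put $n_j=2^{2^j}$. A sequence $(\mathcal A_j)_{j\ge0}$ of successively finer partitions of $\Lambda$ is *admissible* if $|\mathcal A_0|=1$ and $|\mathcal A_j|\le n_j$. Its *cost* is
$$\max_{t\in\Lambda}\sum_{j\ge0}2^{j/2}\operatorname{diam}A_j(t),$$
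where $A_j(t)$ is the member of $\mathcal A_j$ containing $t$. There is a universal constant $L\ge1$ such that every admissible sequence has cost at least $w(\Lambda)/L$, and some admissible sequence has cost at most $Lw(\Lambda)$.

**Hypercontractivity [Ne].** For $0<\rho<1$, the operator $U_\rho g(x)=\mathbb E\,g(\rho x+\sqrt{1-\rho^2}\,X)$ satisfies $\|U_\rho g\|_{L^2(\gamma)}\le\|g\|_{L^{1+\rho^2}(\gamma)}$.

Fix once and for all an integer $m$ with $L^22^{-m/2}\le1/16$, and set
$$r=2^{-m-2},\qquad\lambda=\frac r{\sqrt{1-r^2}},\qquad N(g)=\langle U_rg,g\rangle^{1/2}=\|U_{\sqrt r}\,g\|_2.$$
Then $N$ is a Hilbertian norm, and $N(g)\le\|g\|_{1+r}\le\|g\|_2$.

**Lemma 6.** *For each $\eta>0$ there is $\kappa>0$, independent of $d$, with the following property. Suppose $w:=w(\Lambda)>0$ and $\max_{t\in\Lambda}|t|\le\kappa w$. Then there are $\Lambda'\subset\Lambda$ and bounded, compactly supported probability densities $g^\pm$ with respect to $\gamma$ such that*
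$$p_{\Lambda'}\ge\tfrac34w\ \text{ on }\operatorname{supp}g^+,\qquad p_{\Lambda'}\le\tfrac14w\ \text{ on }\operatorname{supp}g^-,\qquad N(g^+-g^-)\le\eta.$$

*Proof.* Choose $j_0\ge1$ with $2\sum_{j\ge j_0}n_j^{-1/2}\le\eta^2/4$. Then choose $\kappa$ so that
$$33\kappa^2\le\tfrac12,\qquad5L\,2^{j_0/2}\kappa\le\tfrac1{16},\qquad2\sqrt{66}\,\kappa\le\tfrac\eta2.$$
For a set $C$ of positive measure write $h_C=1_C/\gamma(C)$. By the Poincaré and Chebyshev inequalities, $\gamma(p_\Lambda<\frac34w)\le8\kappa^2$. Choose a compact set $\Omega\subset\{p_\Lambda\ge\frac34w\}$ with $\gamma(\Omega)\ge1-33\kappa^2$.

*Partitions of $\Omega$.* Take an admissible sequence of cost at most $Lw$. Since $\Lambda$ is finite, $\mathcal A_{J+m}$ consists of singletons for some $J\ge j_0$. Choose measurably a point $t_x\in\Lambda$ with $t_x\cdot x=p_\Lambda(x)$. Let $\mathcal P_j$ consist of those sets
$$\{x\in\Omega:t_x\in A\},\qquad A\in\mathcal A_{j+m},$$
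that have positive measure.

Hypercontractivity gives $N(h_C)^2\le\gamma(C)^{-2r/(1+r)}\le\gamma(C)^{-2r}$. Suppose $C\in\mathcal P_j$ is drawn with probability $\gamma(C)/\gamma(\Omega)$. Since $n_{j+m}^{2r}=n_j^{1/2}$, Jensen's inequality yields
$$\mathbb E\,N(h_C)^2\le\big(\mathbb E\,\gamma(C)^{-1}\big)^{2r}=\Big(\frac{|\mathcal P_j|}{\gamma(\Omega)}\Big)^{2r}\le2n_j^{1/2}.\tag{8}$$

*A random tree.* Generation $j_0$ consists of $n_{j_0}$ independent draws from $\mathcal P_{j_0}$ with this law. Each member $C$ of generation $j<J$ receives $n_j$ children. The children are drawn independently among the cells $C'\in\mathcal P_{j+1}$ contained in $C$, with probabilities $\gamma(C')/\gamma(C)$. Since $n_{j+1}=n_j^2$, generation $j$ has $n_j$ members, counted with multiplicity. Each has the law used in (8).

Let $g_j$ be the average of $h_C$ over generation $j$, and put $g_{j_0-1}=h_\Omega$. For a child $C'$ of $C$ we have $\mathbb E[h_{C'}\mid C]=h_C$. So, given the earlier generations, $g_j-g_{j-1}$ is an average of $n_j$ independent centred terms. By (8),
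$$\mathbb E\,N(g_j-g_{j-1})^2\le2n_j^{-1/2}.$$
These martingale increments are orthogonal, so $\mathbb E\,N(g_J-h_\Omega)^2\le\eta^2/4$. Fix an outcome with $N(g_J-h_\Omega)\le\eta/2$, and set $g^+=g_J$.

Each cell in generation $J$ comes from a single point of $\Lambda$. Let $\Lambda'$ be the set of these points. Wherever $g^+(x)>0$ we have $x\in\Omega$ and $t_x\in\Lambda'$. Hence $p_{\Lambda'}\ge\frac34w$ on $\operatorname{supp}g^+$.

*The set $\Lambda'$ has small width.* For every $j\ge j_0$, the set $\Lambda'$ meets at most $n_j$ members of $\mathcal A_{j+m}$. We therefore get an admissible sequence for $\Lambda'$ by taking the trivial partition for $j<j_0$ and the restriction of $\mathcal A_{j+m}$ for $j\ge j_0$. Its cost is at most
$$2\kappa w\sum_{j<j_0}2^{j/2}+2^{-m/2}Lw\le\big(5\cdot2^{j_0/2}\kappa+2^{-m/2}L\big)w.$$
Thus $w(\Lambda')\le w/8$, and Chebyshev's inequality gives $\gamma(p_{\Lambda'}>w/4)\le32\kappa^2$.

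Choose a compact $\Omega'\subset\{p_{\Lambda'}\le w/4\}$ with $\gamma(\Omega')\ge1-33\kappa^2$, and set $g^-=h_{\Omega'}$. Both $\|h_\Omega-1\|_2^2$ and $\|h_{\Omega'}-1\|_2^2$ are at most $66\kappa^2$. Hence $N(g^+-g^-)\le\eta$. ∎

The next lemma shows that $N$ controls all Berezin transforms, with no dependence on the dimension. Identify $\mathbb C^I$ with $\mathbb R^{2|I|}$, so that $\gamma$ is the law of $Z_I$.

**Lemma 7.** *Let $I$ be finite, and let $g$ be a bounded, compactly supported real function on $\mathbb C^I$. For all $A\in\mathcal L(\mathcal F)$ and $z\in H$,*
$$\Big|\int\widetilde A(z+\lambda x)\,g(x)\,d\gamma(x)\Big|\le\|A\|\,N(g).$$

*Proof.* After shifting and compressing $A$, we may take $z=0$ and work on the Fock space over $\mathbb C^n$, where $n=|I|$. Define
$$DF(\zeta)=(1-r^2)^{n/4}F(\sqrt r\,\zeta),\qquad v_x=(1-r^2)^{-n/4}e^{-\lambda^2|x|^2/2}K_{\lambda x/\sqrt r}.$$
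The operator $D$ is positive and diagonal in the monomials, with $\operatorname{tr}D^4=1$. Also $Dv_x=k_{\lambda x}$, and
$$|\langle v_x,v_y\rangle|^2=(1-r^2)^{-n}\exp\frac{2r\operatorname{Re}\langle x,y\rangle-r^2|x|^2-r^2|y|^2}{1-r^2}.$$
This is Mehler's formula for the kernel of $U_r$ with respect to $\gamma$. So the operator $Y=\int g(x)\langle\cdot,v_x\rangle v_x\,d\gamma(x)$ has Hilbert–Schmidt norm exactly $N(g)$.

The integral in the lemma equals $\operatorname{tr}(DADY)$. By Hölder's inequality for Schatten norms, its modulus is at most $\|D\|_4^2\,\|A\|\,\|Y\|_2=\|A\|N(g)$. ∎

## 4. Necessity in Theorem 1

The implication (b)⇒(c) follows by taking $\mathcal D_0=\mathcal B_\tau$. For the remaining implications, let $q$ be a $\tau$-continuous seminorm that is not measurable.

### Failure of (c)

*Step 1: choosing coordinates.* Let $\sigma(I)$ be the supremum of $q$ over unit vectors supported in $I$. We claim that there are $\delta>0$ and finite sets $I_k$ with
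$$\mathbb E\,q(Z_{I_k})\ge2\delta,\qquad\frac{\sigma(I_k)}{\mathbb E\,q(Z_{I_k})}\to0.\tag{9}$$
If $\sigma((n,\infty))\to0$, take intervals tending to infinity that witness the failure of (2).

Otherwise there are unit vectors $v_l$ with disjoint finite supports and $q(v_l)\ge c>0$. The variables $\xi_l=\operatorname{Re}\langle Z,v_l\rangle$ are independent $N(0,\frac12)$. If $I$ contains the supports of $v_1,\dots,v_n$, then
$$\mathbb E\,q(Z_I)\ge\mathbb E\,q\Big(\sum_{l\le n}\xi_lv_l\Big)\ge c\,\mathbb E\max_{l\le n}|\xi_l|.$$
The first inequality is conditional Jensen. For the second, condition on the moduli $|\xi_l|$ and average over all signs except that of the largest. The right side tends to infinity with $n$, while $\sigma$ is bounded. This proves (9).

*Step 2: applying Lemma 6.* On $\mathbb C^{I_k}$, the seminorm $q$ is a supremum of countably many real linear functionals, each of Euclidean norm at most $\sigma(I_k)$. Choose a finite set $\Lambda_k$ of them with
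$$w_k:=w(\Lambda_k)\ge\tfrac12\mathbb E\,q(Z_{I_k})\ge\delta.$$
After discarding finitely many $k$, Lemma 6 gives sets $\Lambda_k'$ and densities $g_k^\pm$. Their differences $g_k=g_k^+-g_k^-$ satisfy $N(g_k)\to0$ and $\|g_k\|_1=2$.

By Hahn–Banach, extend each $t\in\Lambda_k'$ to $H$ with $|t(z)|\le q(z)$. Put $p_k(z)=\max_{t\in\Lambda_k'}t(z)$.

*Step 3: assembling one function.* Fix a nonzero real functional $t_0$ with $|t_0(z)|\le q(z)$. Choose $z_k\in H$ so that the compact sets
$$S_k=t_0(z_k+\lambda\operatorname{supp}g_k)\subset\mathbb R$$
have mutual distances at least $3$. Put $\chi_k=\max(0,1-\operatorname{dist}(\cdot,S_k))$ and $\theta(a)=\min(1,\max(0,2a-\frac12))$. Define
$$\phi(z)=\sup_k\ \chi_k(t_0(z))\ \theta\Big(\frac{p_k(z-z_k)}{\lambda w_k}\Big).\tag{10}$$
Then $0\le\phi\le1$, and $\phi$ is $q$-Lipschitz with constant $1+2/(\lambda\delta)$. So $\phi\in\mathcal B_\tau$.

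The value $\phi(z_k+\lambda x)$ is $1$ for $x\in\operatorname{supp}g_k^+$ and $0$ for $x\in\operatorname{supp}g_k^-$. By Lemma 7, every bounded operator $A$ satisfies
$$2\|\phi-\widetilde A\|_\infty\ge\Big|\int(\phi-\widetilde A)(z_k+\lambda x)\,g_k(x)\,d\gamma(x)\Big|\ge1-\|A\|N(g_k)\longrightarrow1.$$
So $\phi$ has distance at least $1/2$ from every Berezin transform, and (c) fails.

### Failure of (d) when conjugation is continuous

Replacing $q(z)$ by $q(z)+q(\bar z)$, we may assume $q(\bar z)=q(z)$. Then $q(\operatorname{Re}z)\le q(z)$.

By the triangle inequality, (2) fails with $Z$ replaced by either $\operatorname{Re}Z$ or $i\operatorname{Im}Z$. The unitary $F\mapsto F(i\,\cdot)$ rotates the shifts and preserves the set of Toeplitz operators. So, replacing $q$ by $q(i\,\cdot)$ if necessary, we may assume that (2) fails for $\operatorname{Re}Z$.

Repeat Steps 1–3 in the real space $\ell^2_{\mathbb R}$, with $\lambda'=\lambda/\sqrt2$ in place of $\lambda$. The functionals in (10) are now given by real vectors $t$. They satisfy $|t(z)|\le q(\operatorname{Re}z)\le q(z)$ on all of $H$, and their fields $Q(t)$ commute strongly.

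Define $A$ by substituting $Q(t)$ for $t(z)$ in (10), using the joint functional calculus. By (7),
$$\|\alpha_zA-A\|\le\big(1+2/(\lambda'\delta)\big)q(z),$$
so $A\in\mathcal C_\tau$.

We test $A$ on translates of the squeezed unit vectors
$$\Phi=\prod_{j\le M}(1-a^2)^{1/4}e^{-aZ_j^2/2},\qquad0<a<1.$$
The measure $|\Phi|^2\mu$ is the law of a centred Gaussian sequence $Y$ with independent real coordinates. The variance of $\operatorname{Re}Y_j$ is $\frac1{2(1+a)}$ for $j\le M$, and $\frac12$ for $j>M$. By (1), for real $t$ the field $Q(t)$ is centred Gaussian in the state $\Phi$, with variance
$$\Big(\frac1{2(1+a)}-\frac14\Big)\sum_{j\le M}t_j^2+\frac14\sum_{j>M}t_j^2.$$
This tends to $0$ as $a\to1$ and $M\to\infty$.

Fix $k$ and write $\Phi_x=W_{z_k+\lambda'x}\Phi$ for $x\in\mathbb R^{I_k}$. When $t_0(z)$ is within distance $1$ of $S_k$, only the $k$th term of (10) contributes. That term is a bounded continuous function of finitely many functionals. Therefore
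$$\int\langle A\Phi_x,\Phi_x\rangle\,g_k(x)\,d\gamma(x)\longrightarrow1\qquad(a\to1,\ M\to\infty).\tag{11}$$

Now let $h$ be a bounded Borel symbol. Then $\langle T_h\Phi_x,\Phi_x\rangle=\mathbb E\,h(z_k+\lambda'x+Y)$. Every $\operatorname{Re}Y_j$ has variance at least $\frac14$. So in law $Y=Y'+X/\sqrt2$, where $X$ has law $\gamma$ on $\mathbb R^{I_k}$ and is independent of $Y'$. Since
$$\lambda'x+\frac X{\sqrt2}=\frac{rx+\sqrt{1-r^2}\,X}{\sqrt{2(1-r^2)}},$$
we get $\langle T_h\Phi_x,\Phi_x\rangle=U_rh_1(x)$ for a function $h_1$ with $\|h_1\|_\infty\le\|h\|_\infty$. Hence, for all $a$ and $M$,
$$\Big|\int\langle T_h\Phi_x,\Phi_x\rangle\,g_k(x)\,d\gamma(x)\Big|\le\|h\|_\infty\|U_rg_k\|_2\le\|h\|_\infty N(g_k).$$
Combining this with (11) and letting $k\to\infty$ gives $\|A-T_h\|\ge1/2$. So (d) fails, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 3

The expectation $\langle T_hF,F\rangle$ depends only on $|F|$. We construct holomorphic functions with almost the same modulus that $T_u^*T_u$ nevertheless distinguishes.

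*Step 1: one variable.* In this step $L^2$, $\mathcal F$ and $P$ refer to the Gaussian measure on $\mathbb C$. Consider the Mittag-Leffler function, normalized as
$$E(\zeta)=-\Gamma(2/5)\sum_{l\ge0}\frac{\zeta^l}{\Gamma(1+3l/5)},$$
where $\Gamma$ is now Euler's function. It is entire of order $5/3<2$, so all its dilates and rotations lie in $\mathcal F$. Its classical asymptotic expansion [Po, Theorem 1.4] applies because $3\pi/10<\pi/3<3\pi/5$. It gives
$$E(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})\qquad\text{uniformly for }|\zeta|\ge1,\ \ \pi/3\le|\arg\zeta|\le\pi.$$

For $R>1$ put
$$\Psi_j(\zeta)=R\omega^{-j}E(R\omega^{-j}\zeta),\qquad b(\zeta)=\zeta^{-1}1_{\{|\zeta|>1/R\}}.$$
Outside $\Sigma_j$, the function $|\Psi_j-b|$ is bounded by a fixed multiple of $\min(R,R^{-1}|\zeta|^{-2})$. The square of this minimum has Lebesgue integral $2\pi$. Therefore
$$\Psi_j=b+M_j+\rho_j,\qquad M_j=(\Psi_j-b)1_{\Sigma_j},\qquad\|\rho_j\|\le C,$$
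with $C>0$ independent of $R$. Angular integration shows that $b\perp\mathcal F$. Moreover
$$\|b\|^2=\int_{R^{-2}}^\infty e^{-y}\,\frac{dy}y\longrightarrow\infty\qquad(R\to\infty).$$

Let $V=\sum_{j=0}^2\omega^jM_j$. Since $sM_j=\omega^jM_j$,
$$s^lV=\sum_{j=0}^2\omega^{(l+1)j}(\Psi_j-b-\rho_j).$$
The terms involving $b$ cancel for $l=0,1$ and add up for $l=2$. Thus
$$\operatorname{dist}(V,\mathcal F)\le3C,\qquad\operatorname{dist}(sV,\mathcal F)\le3C,\qquad\operatorname{dist}(s^2V,\mathcal F)\ge3CK,$$
where $K=\|b\|/C-1\to\infty$.

For large $R$, set $v=V/\|V\|$ and $\epsilon=3C/\|V\|$. Then $K\epsilon\le1$, and
$$\|Pv\|^2\ge1-\epsilon^2,\qquad\|P(sv)\|^2\ge1-\epsilon^2,\qquad\|P(s^2v)\|^2\le1-K^2\epsilon^2.$$

*Step 2: tensor powers.* Let $n=\lceil1/(K\epsilon^2)\rceil$. Then $n\ge K$, $n\epsilon^2\le K^{-1}+K^{-2}$ and $nK^2\epsilon^2\ge K$. So as $R\to\infty$ we have $n\to\infty$ and
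$$\|Pv\|^n\to1,\qquad\|P(sv)\|^n\to1,\qquad\|P(s^2v)\|^n\to0.\tag{12}$$

Return to infinitely many variables. The point $k$ has distance $k\sqrt3/2$ from $\partial\Sigma_0$, so $\mu(s(Z_k+k)\ne1)\le e^{-3k^2/4}$. By Borel–Cantelli the product $u$ converges almost surely, and $|u|=1$.

Put $u_n=\prod_{k\le n}s(Z_k+k)$ and $c=(1,2,\dots,n,0,\dots)$. Define the unit vector $G=W_{-c}(v^{\otimes n})\in L^2(\mu)$. Then
$$u_n^lG=W_{-c}\big((s^lv)^{\otimes n}\big),\qquad\text{so}\qquad\|P(u_n^lG)\|=\|P(s^lv)\|^n.$$
Since $G$ depends only on the first $n$ variables,
$$\|(u^l-u_n^l)G\|^2\le4\sum_{k>n}e^{-3k^2/4}\to0.$$

Let $F_0=PG$ and $F_1=P(uG)$. By (12),
$$\|F_0-G\|\to0,\qquad\|F_1-uG\|\to0,\qquad\|P(u^2G)\|\to0.$$
Consequently
$$\|T_uF_0\|\to1,\qquad\|T_uF_1\|\to0,\qquad\big\||F_0|^2-|F_1|^2\big\|_{L^1(\mu)}\to0.$$
For any $h\in L^\infty(\mu)$, the operator $B=T_u^*T_u-T_h$ therefore satisfies $\langle BF_0,F_0\rangle-\langle BF_1,F_1\rangle\to1$. Hence $\|B\|\ge1/2$. The constant symbol $h=1/2$ attains this bound, because $0\le T_u^*T_u\le1$.

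*Step 3: $\mathcal T\subset\mathcal C_{\rm norm}$.* The unitary $B_zF=\overline{k_z}\,F(\cdot-z)$ on $L^2(\mu)$ conjugates multiplication by $h$ to multiplication by $\alpha_zh$. Evaluation on the kernels $K_\xi$ gives $PB_zP=e^{-|z|^2/2}P$. Hence
$$\|(B_z^*-1)P\|^2=2-2e^{-|z|^2/2}\le|z|^2,$$
and so $\|\alpha_zT_h-T_h\|\le2|z|\,\|h\|_\infty$.

*Step 4: compact operators.* Let $h\in L^\infty(\mu)$, and let $h_0$ be a bounded function of finitely many variables. Then $\alpha_{e_n}h_0=h_0$ for large $n$, and
$$\|\alpha_{e_n}(h-h_0)\|_1=\int|h-h_0|\,|k_{-e_n}|^2\,d\mu\le e\,\|h-h_0\|_2.$$
So $\alpha_{e_n}h\to h$ in measure, and $\alpha_{e_n}T_h\to T_h$ strongly. This property passes to sums, products and norm limits. Thus $\alpha_{e_n}A\to A$ strongly for every $A\in\mathcal T$.

Testing on polynomials shows that $W_{-e_n}\to e^{-1/2}\cdot1$ weakly. For compact $A$ this gives $\alpha_{e_n}A\to e^{-1}A$ weakly. So a compact $A\in\mathcal T$ is zero.

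Finally, all compact operators lie in $\mathcal C_{\rm norm}$, by strong continuity of the Weyl operators. Hence $\mathcal T\ne\mathcal C_{\rm norm}$. ∎

## 6. A remark on Wiener's criterion

Werner's proof rests on a quantum Wiener theorem: the translates of a trace-class operator $\rho$ span a dense subspace of the trace class if $\operatorname{tr}(\rho W_\xi)$ has no zeros. That theorem is false in infinite dimensions, which is why Lemma 4 uses the product structure of the Gaussian.

To see this, let $y_j=\pi\sqrt j\,e_j$, and let $\rho$ be the state
$$\operatorname{tr}(\rho A)=\sum_{j\ge1}2^{-j-1}\big(\widetilde A(0)+\widetilde A(y_j)\big).$$
Then
$$\operatorname{tr}(\rho W_\xi)=e^{-|\xi|^2/2}\sum_{j\ge1}2^{-j-1}\big(1+e^{2i\operatorname{Im}\langle y_j,\xi\rangle}\big).$$
A zero would require $|\xi_j|\ge1/(2\sqrt j)$ for every $j$, which is impossible in $\ell^2$.

On the other hand, $h=\prod_j\operatorname{sgn}\cos(\operatorname{Re}Z_j/\sqrt j)$ converges almost surely and has positive mean. It satisfies $\alpha_{y_j}h=-h$ for every $j$. So $T_h\ne0$ annihilates every translate of $\rho$.
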